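\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\def\C{\mathbb C}
\def\HH{\mathcal H}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\Lip{\mathrm{Lip}}
\def\pp{p^{\perp}}
\def\dist{\operatorname{dist}}

\title{Symmetric word equations with no positive operator solution
\footnote{MSC 47A62, 15A24. Key words: word equations, positive operators, fixed points.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: Hillar and Johnson proved that every symmetric word equation in positive definite matrices has a positive definite solution. We show that this is false for operators on Hilbert space, even for words in two letters. We also disprove their uniqueness conjecture for $2$-by-$2$ matrices.

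\section{Introduction}

A word $S(X,B)$ in two letters is \emph{symmetric} if it reads the same in both directions. We always assume that $X$ occurs in it, and call the number of occurrences the \emph{degree}. Call a bounded operator on a complex Hilbert space \emph{positive definite} if it is positive and invertible. A symmetric word takes positive definite values at positive definite arguments. So, given positive definite $B$ and $P$, one can ask for a positive solution $X$ of
\begin{equation}\label{eq:word}
S(X,B)=P.
\end{equation}

For example, $XBX=P$ is solved by the geometric mean
\[
X=B^{-1/2}\big(B^{1/2}PB^{1/2}\big)^{1/2}B^{-1/2},
\]
and this formula is valid in every dimension, finite or infinite. No such formula is available in general. Nevertheless, Hillar and Johnson \cite{hj} proved that for matrices, \eqref{eq:word} always has a positive definite solution.

Equations of this kind have been studied by Pedersen and Takesaki \cite{pt}, who treated $XBX=P$ for operators; by Lawson and Lim \cite{ll}, who used the contraction principle to prove unique solvability in degree at most five; by Armstrong and Hillar \cite{ah}, who computed the Brouwer degree of \eqref{eq:word} for real matrices and described its connection with the Bessis--Moussa--Villani conjecture; and by Hillar, Levine and Rhea \cite{hlr}, who considered solvability by radicals.

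Both proofs of the general existence theorem, in \cite{hj} and \cite{ah}, use finite dimensional topology. As far as we know, it has been open whether the theorem itself depends on the dimension being finite. Our main result is that it does.

\begin{theorem}\label{thm:main}
There are integers $k\ge2$ and $m\ge 1$ with the following property. For every sufficiently large $r$, there are positive definite operators $B$ and $P$ on a separable Hilbert space for which
\begin{equation}\label{eq:main}
XB^{k-1}X^mB\,X^r\,BX^mB^{k-1}X=P
\end{equation}
has no positive solution. The operator $B$ can be chosen with finite spectrum, and $P$ can be chosen to be an arbitrarily small rank two perturbation of an operator for which there is a solution.
\end{theorem}

The proof reduces \eqref{eq:main} to a small perturbation of the scalar equation
\begin{equation}\label{eq:model}
(1-2g\zeta)\,q(\zeta)=y(\zeta).
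\end{equation}
Here $q$ is an unknown square integrable function on a disk centered at $\frac12$, the function $y$ is small and vanishes exactly on the boundary, and $g$ is a number, depending on $q$, that is close to $1$ when $q$ is small. If $1/(2g)$ is in the disk, then $q$ is not square integrable. If it is not in the disk, then $q$ is small, which puts $1/(2g)$ in the disk after all. This loss of compactness is of the same kind as in Kakutani's fixed point free map of the Hilbert ball \cite{kak}.

The difficulty is to show that \emph{every} solution of \eqref{eq:main} is governed by \eqref{eq:model}. We choose $B$ and $P$ in Section~\ref{sec:coef}, and in Section~\ref{sec:bound} we locate all possible solutions. A norm estimate on the error in \eqref{eq:model} is not enough; the error must be a Lipschitz multiple of $q$. In Section~\ref{sec:reg} we show that once $q$ is frozen, the rest of $X$ is determined by a contraction, and therefore lies in a small Banach algebra built from $q$. The principle that an implicitly defined solution inherits the structure of its data is familiar from non-commutative function theory; see \cite{akv}, and \cite{am}, where it forces solutions of matrix equations to commute with the coefficient. Theorem~\ref{thm:main} is proved in Section~\ref{sec:no}.

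Hillar and Johnson also conjectured that for matrices the solution of \eqref{eq:word} is unique. Armstrong and Hillar disproved this in size three and higher, and left size two open \cite[Section 1]{ah}. In Theorem~\ref{thm:two} we show that uniqueness fails for real $2$-by-$2$ matrices and the word $XBX^7BX$.

\section{Background material}

We write $T^{-*}$ for $(T^*)^{-1}$, and $\xi\nu^*$ for the operator $v\mapsto\langle v,\nu\rangle\xi$. A norm without a subscript is the Hilbert space norm or the operator norm.

If $M$ is positive definite, then
\begin{equation}\label{eq:log}
\log M=\int_0^\infty\big[(1+s)^{-1}-(M+s)^{-1}\big]\,ds .
\end{equation}
In particular the logarithm is operator monotone. In any unital Banach algebra,
\begin{equation}\label{eq:exp}
\exp(Y+U)-\exp Y=\int_0^1\exp(t(Y+U))\,U\exp((1-t)Y)\,dt .
\end{equation}

\begin{defin}
A \emph{Banach $*$-subalgebra} of $B(\HH)$ is a unital $*$-subalgebra $\A$ that is complete in a submultiplicative norm satisfying $\|1\|_\A=1$ and $\|T^*\|_\A=\|T\|_\A\ge\|T\|$.
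\end{defin}

Our Hilbert space will have the form $\HH=\C e\oplus\K$, where $e$ is a unit vector. Let $p=ee^*$ and $\pp=1-p$. For $u\in\K$, let
\[
E(u)=1+ue^*.
\]
Then $E(u)E(v)=E(u+v)$, and $\|E(u)^{\pm1}\|\le1+\|u\|$.

\begin{lemma}\label{lem:M}
Let $D\ge1$ satisfy $De=e$. Let $q\in\K$ and $M=E(q)DE(q)^*$. Then:

(i) $M=D+\Omega$, where $\Omega=qe^*+eq^*+qq^*$.

(ii) $(1+\|q\|)^{-2}D\le M\le(1+\|q\|)^2D$, and so
\[
\|\log M-\log D\|\le2\log(1+\|q\|).
\]

(iii) There is a function $h$ with $(1+\|q\|^2)^{-1}\le(1+s)h(s)\le1$ such that
\[
\pp(\log M)e=\int_0^\infty h(s)(D+s)^{-1}q\,ds .
\]
\end{lemma}

\begin{proof}
Part (i) is a multiplication. Part (ii) holds because $D^{-1/2}E(q)D^{1/2}=E(D^{-1/2}q)$.

For (iii), write $(M+s)^{-1}e=\alpha e+w$ with $w\in\K$, and put $h=\alpha+\langle w,q\rangle$. By (i), $h+s\alpha=1$ and $w=-h(D+s)^{-1}q$. Hence
\[
h^{-1}=1+s+s\langle(D+s)^{-1}q,q\rangle ,
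\]
which gives the bounds on $h$. Now apply \eqref{eq:log}.
\end{proof}

\section{Perturbing the logarithm}

We shall need to take logarithms of operators with exponentially large condition number. The next lemma shows that the sensitivity of $\log(TMT^*)$ to $T$ is much smaller than that. Throughout the paper $C$ denotes an absolute constant, which may change from line to line.

\begin{lemma}\label{lem:log}
Let $\A$ be a Banach $*$-subalgebra of $B(\HH)$. Let $M\in\A$ be positive definite, and suppose $(M+s)^{-1}\in\A$ for all $s\ge0$. Put $\Phi_s=s(M+s)^{-1}$ and
\[
\mu=\sup_{s>0}\,(1+\|\Phi_s\|_\A),\qquad
\ell=\int_0^\infty(1+\|\Phi_s\|_\A)\min\{\|\Phi_s\|_\A,\|1-\Phi_s\|_\A\}\,\frac{ds}{s}.
\]
On the ball $\|T-1\|_\A\le1/(10\mu)$, the following hold in the norm of $\A$.

(i) The function $\Psi_s(T)=s(TMT^*+s)^{-1}$ takes values in $\A$, is bounded by $C\|\Phi_s\|_\A$, and has Lipschitz constant at most $C\mu\|\Phi_s\|_\A$.

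(ii) The function $\log(TMT^*)$ takes values in $\A$, and has Lipschitz constant at most $C\ell$.
\end{lemma}

\begin{proof}
Let $N=T^{-1}T^{-*}-1$. Then $\|N\|_\A\le1/(4\mu)$, and $TMT^*+s=T(M+s+sN)T^*$. Factoring $M+s$ out on either side gives
\begin{align*}
\Psi_s(T)&=T^{-*}(1+\Phi_sN)^{-1}\,\Phi_s\,T^{-1},\\
1-\Psi_s(T)&=T\,(1-\Phi_s)(1+N\Phi_s)^{-1}\,T^{-1}.
\end{align*}
The factors $T^{\pm1}$ and $T^{-*}$ are bounded and Lipschitz, with absolute constants. The factors $(1+\Phi_sN)^{-1}$ and $(1+N\Phi_s)^{-1}$ are bounded by $4/3$, and have Lipschitz constant at most $C\|\Phi_s\|_\A$. This proves (i), and shows that the Lipschitz constant of $\Psi_s$ is at most
\[
C(1+\|\Phi_s\|_\A)\min\{\|\Phi_s\|_\A,\|1-\Phi_s\|_\A\}.
\]
The integral \eqref{eq:log} for $\log M$ converges in $\A$. Integrating the last bound against $ds/s$ gives (ii).
\end{proof}

When $\A=B(\HH)$, we have $\|\Phi_s\|\le\min\{1,s\|M^{-1}\|\}$ and $\|1-\Phi_s\|\le\|M\|/s$. Therefore
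\begin{equation}\label{eq:ellBH}
\mu\le2,\qquad \ell\le4+2\log\big(\|M\|\,\|M^{-1}\|\big).
\end{equation}

\section{The coefficients}\label{sec:coef}

Let $\Delta=\{\zeta\in\C:|\zeta-\frac12|<\frac14\}$, with area measure. Let $\K=L^2(\Delta,\C^3)$ and $\HH=\C e\oplus\K$. Let $f_1,f_2,f_3$ be the standard basis of $\C^3$.

For a scalar or matrix valued Lipschitz function $F$ on $\overline\Delta$, let $\|F\|_\Lip$ be the sum of its supremum norm and its Lipschitz constant. This norm is submultiplicative. If $F$ is $3$-by-$3$ and $c\in\C$, then $c\oplus F$ acts on $\HH$ by multiplication.

\begin{defin}
A Banach $*$-subalgebra $\A$ of $B(\HH)$ is \emph{adapted} if it contains every such operator, and $\|c\oplus F\|_\A\le\max\{|c|,\|F\|_\Lip\}$.
\end{defin}

Of course $B(\HH)$ is adapted. With $\tau=\sqrt{1-|\zeta|^2}$, define
\[
G(\zeta)=\begin{pmatrix}0&0&0\\0&2+\tau&\zeta\\0&\bar\zeta&2-\tau\end{pmatrix},
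\]
and extend $G$ to $\HH$ by $Ge=0$. The eigenvalues of $G(\zeta)$ are $0,1,3$ for every $\zeta$. The corresponding spectral projections $\pi_0,\pi_1,\pi_3$ of $G$ have norm at most $C$ in every adapted algebra. On $\K$ we have $\pi_0=f_1f_1^*$.

Fix a small absolute constant $\theta\in(0,1)$. It will be subject to finitely many conditions of the form $C\theta\le1$, in which $C$ does not depend on $\theta$ or on any of the choices that follow.

For $0<\varepsilon\le\frac12$, define a positive definite matrix $b$ by
\[
b^{-1}=\begin{pmatrix}2&1&\varepsilon\\1&2&0\\ \varepsilon&0&4\end{pmatrix}.
\]
Then $\|b\|\le2$ and $\|b^{-1}\|\le5$.

\begin{lemma}\label{lem:kappa}
There exist $\varepsilon\in(0,\frac12]$, $k\ge2$ and $\gamma>0$ such that the function
\[
\kappa(\zeta)=\gamma\,f_1^*\,b^{-1}\exp(-\theta G(\zeta))\,b^{1-k}f_1
\]
satisfies $\|\kappa+2\zeta\|_\Lip\le\frac18$.
\end{lemma}

\begin{proof}
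Let $v=b^{1-k}f_1/\|b^{1-k}f_1\|$. As $k\to\infty$, $v$ tends to the Perron eigenvector of $b^{-1}$. As $\varepsilon\to0$, this eigenvector tends to $f_3$, since the limiting matrix has eigenvalues $1,3,4$. Also $f_1^*b^{-1}=(2,1,\varepsilon)$. So by taking $\varepsilon$ small and then $k$ large, we can make $f_1^*b^{-1}\exp(-\theta G)v$ as close as we like, in the Lipschitz norm, to
\[
(2,1,0)\exp(-\theta G)f_3=-\exp(-2\theta)(\sinh\theta)\,\zeta .
\]
Take $\gamma=2\exp(2\theta)/(\|b^{1-k}f_1\|\sinh\theta)$.
\end{proof}

Fix these choices, and put
\[
m=10^k,\qquad\delta=\theta/m,\qquad X_0=\exp(\delta G)=1\oplus x_0 .
\]
For a positive integer $r$, put
\[
L=\delta r,\qquad D=X_0^r=\exp(LG),\qquad\beta=(\gamma r)^{1/k},\qquad B=\beta\oplus b .
\]
We assume that $r$ is so large that $\beta\ge2$. Let
\[
W(X)=XB^{k-1}X^mB ,
\]
so that for self-adjoint $X$ the left side of \eqref{eq:main} is $W(X)X^rW(X)^*$. For $0\le\eta\le1$, define
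\begin{equation}\label{eq:P}
y(\zeta)=\eta\dist(\zeta,\partial\Delta)f_1,\qquad
P_\eta=W(X_0)\,E(y)DE(y)^*\,W(X_0)^* .
\end{equation}
Note that $\|y\|\le1$. Finally, let
\[
K=\gamma\,(x_0b^{k-1}x_0^mb)^{-1},
\]
which is the restriction of $\gamma W(X_0)^{-1}$ to $\K$. It is a Lipschitz function that does not depend on $r$. As $x_0f_1=f_1$, we have
\begin{equation}\label{eq:K11}
f_1^*Kf_1=\kappa .
\end{equation}

From now on, $C'$ denotes a constant that may depend on $\theta,\varepsilon,k,\gamma$, but not on $r$, $\eta$ or $X$. The symbols $O$ and $o$ refer to $r\to\infty$. They, and the phrase ``for large $r$'', are uniform in $\eta$ and $X$.

\section{Bounding the solutions}\label{sec:bound}

The large eigenvalue of $B$ amplifies one corner of $X$. We first split this corner off.

\begin{lemma}\label{lem:fact}
Let $\A$ be adapted, and let $C_0=4+\|G\|_\Lip$. For $Y$ in the ball $\|Y\|_\A\le C_0\delta$, put $X=\exp Y$ and
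\[
\widetilde B=\beta^{1-k}B^{k-1},\qquad c=\langle X\widetilde BX^me,e\rangle .
\]
Then $|c-1|\le Cm\|Y-\delta G\|_\A\le\frac12$, and
\[
W(X)^{-1}W(X_0)=T(Y)E(u),
\]
where
\begin{equation}\label{eq:u}
T(Y)=W(X)^{-1}W(X_0)\pp+c^{-1}p,\qquad u=-\frac rc\,K\pp X\widetilde BX^me .
\end{equation}
Moreover $T(\delta G)=1$, the map $T$ has Lipschitz constant at most $Cm$ in the norm of $\A$, and
\begin{equation}\label{eq:corner}
\|pT(Y)\pp\|_\A\le C\beta^{-1}m\|Y-\delta G\|_\A .
\end{equation}
\end{lemma}

\begin{proof}
All norms in this proof are those of $\A$. Since $m\delta=\theta$, \eqref{eq:exp} shows that $X^{\pm1}$ and $X^{\pm m}$ are bounded by $C$, with Lipschitz constants $C$ and $Cm$ respectively, and that $\|X^{\pm1}-1\|\le C\delta$. We have $\|\widetilde B\|\le1$, and $c=1$ when $Y=\delta G$. This gives the estimate on $c$, as $\theta$ is small.

Let $R=W(X)^{-1}W(X_0)$. We have $W(X)e=\beta^kX\widetilde BX^me$ and $\beta^k=\gamma r$, so $R^{-1}e=c(e-u)$. Hence $Re=c^{-1}e+Ru=T(Y)E(u)e$. On $\K$, the operators $R$ and $T(Y)E(u)$ agree by definition.

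Now write
\[
R\pp=B^{-1}\cdot X^{-m}\cdot\Big(B\pp+B^{1-k}(X^{-1}-1)B^k\pp\Big)\cdot V_0,
\]
where
\[
V_0=B^{-k}W(X_0)=1\oplus\big(1+b^{-k}(x_0-1)b^k\big)\big(b^{-1}x_0^mb\big).
\]
Since $\|B^{-1}\|\le5$, $\|B\pp\|\le2$ and $10^k=m$, all four factors are bounded by $C$. The two that depend on $Y$ have Lipschitz constant at most $Cm$. So the same is true of $T$. Finally, \eqref{eq:corner} holds because $pB^{-1}=\beta^{-1}p$ and $pT(\delta G)\pp=0$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $r$ be large, and let $X$ be a positive solution of \eqref{eq:main} with $P=P_\eta$. Then
\[
X=\exp Y,\qquad Y=\delta G+Z/r,\qquad\|Z\|\le C'.
\]
Let $u$ be given by \eqref{eq:u}, and put
\[
q=y+u,\qquad M=E(q)DE(q)^* .
\]
Then $\|q\|\le C'$, and
\begin{equation}\label{eq:fix}
Z=\log\big(T(Y)MT(Y)^*\big)-LG .
\end{equation}
\end{prop}

\begin{proof}
The word begins and ends with $X$, and $P_\eta$ is invertible, so $X$ is invertible. With $R=W(X)^{-1}W(X_0)$, the equation says
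\begin{equation}\label{eq:Xr}
X^r=R\,E(y)DE(y)^*R^* .
\end{equation}
Let $\rho=\max\{\|X\|,\|X^{-1}\|\}$. Then $\|R^{\pm1}\|\le C'r\rho^{m+1}$. Taking norms in \eqref{eq:Xr} and in its inverse, we get
\[
\rho^r\le C'r^2\rho^{2m+2}\exp(3\delta r).
\]
So for large $r$, the operator $Y=\log X$ has norm at most $4\delta$. Therefore Lemma~\ref{lem:fact} applies with $\A=B(\HH)$, and \eqref{eq:Xr} becomes $X^r=T(Y)MT(Y)^*$. This is \eqref{eq:fix}, with $Z=r(Y-\delta G)$.

At this point we know that $\|Z\|\le7L$. The vector $\pp X\widetilde BX^me$ is a Lipschitz function of $Y$ that vanishes at $\delta G$, so
\begin{equation}\label{eq:qZ}
\|q\|\le1+C'\|Z\|\le C'r .
\end{equation}
By Lemma~\ref{lem:M}(ii) and \eqref{eq:ellBH}, we have $\ell\le CL$ in $B(\HH)$ for large $r$. By Lemma~\ref{lem:fact},
\[
\|T(Y)-1\|\le Cm\|Z\|/r=C\theta\|Z\|/L\le\tfrac1{20}.
\]
So \eqref{eq:fix}, together with Lemmas~\ref{lem:log}(ii) and \ref{lem:M}(ii), gives
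\[
\|Z\|\le C\theta\|Z\|+2\log(2+C'\|Z\|).
\]
As $C\theta\le\frac12$, we conclude that $\|Z\|\le C'$. By \eqref{eq:qZ}, $\|q\|\le C'$.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}

In this section $r$ is large, and $X,Y,Z,q,M$ are as in Proposition~\ref{prop:bound}. Define
\[
\E=\{\alpha e+Fq\ :\ \alpha\in\C,\ F\text{ a $3$-by-$3$ Lipschitz function}\}\subseteq\HH ,
\]
and let $\|v\|_\E$ be the infimum of $|\alpha|+\|F\|_\Lip$ over all such representations of $v$. Then $\E$ is a quotient of a Banach space by a closed subspace, so it is complete, and $\|v\|\le C'\|v\|_\E$.

Let $\A_q$ be the set of $T\in B(\HH)$ such that both $T$ and $T^*$ restrict to bounded operators on $\E$. Give it the norm
\[
\|T\|_q=\max\{\|T\|,\ \|T\|_{\E\to\E},\ \|T^*\|_{\E\to\E}\}.
\]
This is an adapted Banach $*$-subalgebra of $B(\HH)$. If $\xi,\nu\in\{e,q\}$, then $\|\xi\nu^*\|_q\le C'$.

\begin{lemma}\label{lem:res}
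The operator $M$ satisfies the hypotheses of Lemma~\ref{lem:log} in $\A_q$, with
\[
\|\Phi_s\|_q\le C's/(1+s),\qquad\mu\le C',\qquad\ell\le CL .
\]
\end{lemma}

\begin{proof}
Let $\Omega=M-D$, and let
\[
A_s=(D+s)^{-1}=\sum_{j\in\{0,1,3\}}(\exp(jL)+s)^{-1}\pi_j .
\]
Then $\|A_s\|_q\le C/(1+s)$ and $\|1-sA_s\|_q\le C\exp(3L)/s$. Using the resolvent identity twice,
\[
(M+s)^{-1}=A_s-A_s\Omega A_s+A_s\,\Omega(M+s)^{-1}\Omega\,A_s .
\]
By Lemma~\ref{lem:M}, both $\Omega$ and $\Omega(M+s)^{-1}\Omega$ are linear combinations of the operators $\xi\nu^*$, $\xi,\nu\in\{e,q\}$, with coefficients bounded by $C'$. So $M$ and $(M+s)^{-1}$ are in $\A_q$, and
\begin{equation}\label{eq:resdiff}
\|(M+s)^{-1}-A_s\|_q\le C'(1+s)^{-2}.
\end{equation}
The first two estimates follow. For the third, put $a(s)=C's/(1+s)^2$. Then
\[
\ell\le\int_0^\infty\big(C+a(s)\big)\big(C\min\{s,1,\exp(3L)/s\}+a(s)\big)\frac{ds}s\le CL+C',
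\]
and $C'\le L$ for large $r$.
\end{proof}

It is important that the constant multiplying $L$ is absolute, since $\theta$ was chosen before $C'$.

\begin{prop}\label{prop:reg}
The operator $Z$ is in $\A_q$, and $\|Z\|_q\le C'$.
\end{prop}

\begin{proof}
Keep $q$, and hence $M$, fixed, and define
\[
\Theta(U)=\log\big(T(\delta G+U/r)\,M\,T(\delta G+U/r)^*\big)-LG .
\]
By \eqref{eq:fix}, $\Theta(Z)=Z$. By \eqref{eq:log} and \eqref{eq:resdiff}, $\Theta(0)=\log M-\log D$ has norm at most $C'$ in $\A_q$. Choose a constant $R_0$, independent of $r,\eta,X$, that exceeds $\|Z\|$ and $2\|\Theta(0)\|_q$.

Let $\A$ be either $B(\HH)$ or $\A_q$. On the ball $\|U\|_\A\le R_0$, Lemma~\ref{lem:fact} applies for large $r$, and gives $\|T(\delta G+U/r)-1\|_\A=O(1/r)$. So Lemma~\ref{lem:log} applies too, and the Lipschitz constant of $\Theta$ on this ball is at most
\[
CL\cdot Cm/r\le C\theta\le\tfrac12 .
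\]
Hence $\Theta$ maps the ball of radius $R_0$ in $\A_q$ into itself, and has a fixed point there. This point and $Z$ both lie in the ball of radius $R_0$ in $B(\HH)$, where $\Theta$ has at most one fixed point. So they are equal.
\end{proof}

\begin{lemma}\label{lem:col}
There is a number $g$, with $(1+\|q\|^2)^{-1}\le g\le1$, such that
\[
\|\pp Ze-g\pi_0q\|_\E=o(1).
\]
\end{lemma}

\begin{proof}
Let $T=T(Y)$. By \eqref{eq:fix}, $\pp Ze=\pp\log(TMT^*)e$. We shall replace $T$ by $1$ in two steps.

Let $T_1=T-pT\pp$ and $M_1=T_1MT_1^*$. The operator $T_1$ commutes with $p$, and $T_1e=c^{-1}e$. By Proposition~\ref{prop:reg} and Lemma~\ref{lem:fact},
\[
\|T_1-1\|_q\le C'/r,\qquad\|T-T_1\|_q\le C'/(\beta r).
\]
So by Lemmas~\ref{lem:log}(ii) and \ref{lem:res},
\[
\|\log(TMT^*)-\log M_1\|_q\le C'/\beta=o(1).
\]

Next, Lemma~\ref{lem:log}(i) gives $\|(M_1+s)^{-1}\|_q\le C'/(1+s)$ and
\begin{equation}\label{eq:one}
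\|(M_1+s)^{-1}-(M+s)^{-1}\|_q\le\frac{C'}{r(1+s)} .
\end{equation}
As $M_1e=|c|^{-2}e+T_1\Omega T_1^*e$, we have
\[
\pp(M_1+s)^{-1}e=-(|c|^{-2}+s)^{-1}\,\pp(M_1+s)^{-1}T_1\Omega T_1^*e .
\]
This vector has norm at most $C'(1+s)^{-2}$ in $\E$. By \eqref{eq:resdiff}, so does $\pp(M+s)^{-1}e$. Taking the geometric mean of this bound and \eqref{eq:one},
\[
\big\|\pp\big[(M_1+s)^{-1}-(M+s)^{-1}\big]e\big\|_\E\le C'r^{-1/2}(1+s)^{-3/2}.
\]
By \eqref{eq:log}, $\|\pp(\log M_1-\log M)e\|_\E=o(1)$.

Finally, by Lemma~\ref{lem:M}(iii),
\[
\pp(\log M)e=\sum_{j\in\{0,1,3\}}g_j\pi_jq,\qquad g_j=\int_0^\infty\frac{h(s)\,ds}{\exp(jL)+s}.
\]
The number $g=g_0$ satisfies the stated bounds. For $j=1,3$ we have $0\le g_j\le L/(\exp L-1)=o(1)$ and $\|\pi_jq\|_\E\le C$.
\end{proof}

We can now turn the word equation into a pointwise equation for $q$.

\begin{prop}\label{prop:point}
There is a $3$-by-$3$ function $F$, with $\|F\|_\Lip=o(1)$, such that
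\begin{equation}\label{eq:point}
\big(1+gK(\zeta)f_1f_1^*+F(\zeta)\big)\,q(\zeta)=y(\zeta)\qquad\text{for almost every }\zeta\in\Delta .
\end{equation}
\end{prop}

\begin{proof}
We evaluate $u$ from \eqref{eq:u}, measuring all vector errors in $\E$. Apply \eqref{eq:exp} in $\A_q$. Since $Ge=0$ and $G\pi_0=0$, Lemma~\ref{lem:col} gives
\[
r\,\pp Xe=\int_0^1\exp(t\delta G)\,\pp Ze\,dt+O(1/r)=g\pi_0q+o(1).
\]
Similarly $X^me=e+O(1/r)$. As $\widetilde B=1\oplus\beta^{1-k}b^{k-1}$, it follows that
\[
\widetilde BX^me=\alpha e+O(\beta^{1-k}/r)
\]
for a scalar $\alpha=1+O(1/r)$. Also $c=1+O(1/r)$, and $\beta^{1-k}=o(1)$ because $k\ge2$. Therefore
\[
u=-gK\pi_0q+o(1).
\]
The error lies in $\K\cap\E$, so it equals $-Fq$ for some $F$ with $\|F\|_\Lip=o(1)$. Since $y=q-u$, this is \eqref{eq:point}.
\end{proof}

\section{No existence theorem for operators}\label{sec:no}

\begin{theorem}\label{thm:no}
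There exist $r_0$ and $\eta_0>0$ such that, if $r\ge r_0$ and $0<\eta\le\eta_0$, then \eqref{eq:main} has no positive solution with $P=P_\eta$.
\end{theorem}

\begin{proof}
Suppose that $r$ is large and that there is a solution. Let $q=(q_1,q_2,q_3)^t$ and $g$ be as in Proposition~\ref{prop:point}. Since $\|q\|\le C'$, we have $1/C'\le g\le1$.

The last two rows of \eqref{eq:point} have right side zero, and the lower right $2$-by-$2$ block of the matrix is $1+o(1)$ in the Lipschitz norm. Solving these rows gives
\begin{equation}\label{eq:q23}
q_2=\psi_2q_1,\qquad q_3=\psi_3q_1,\qquad\|\psi_j\|_\Lip\le C'.
\end{equation}
By \eqref{eq:K11}, the first row then becomes
\[
(1+g\kappa+\varphi)\,q_1=\eta\dist(\zeta,\partial\Delta),\qquad\|\varphi\|_\Lip=o(1).
\]
Put $\chi=\frac12(\kappa+2\zeta)+\varphi/(2g)$. By Lemma~\ref{lem:kappa}, $\|\chi\|_\Lip\le\frac18$ for large $r$, and
\begin{equation}\label{eq:scalar}
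-2g\Big(\zeta-\frac1{2g}-\chi(\zeta)\Big)q_1(\zeta)=\eta\dist(\zeta,\partial\Delta).
\end{equation}

Extend $\chi$ to $\C$ by composing it with the nearest point projection onto $\overline\Delta$. Then $\zeta\mapsto1/(2g)+\chi(\zeta)$ is a contraction of $\C$. Its fixed point $\zeta_0$ satisfies
\begin{equation}\label{eq:zeta0}
\Big|\zeta_0-\frac12\Big|\le\Big|\frac1{2g}-\frac12\Big|+\frac18\le\frac{\|q\|^2}2+\frac18 ,
\end{equation}
and
\[
\frac78\,|\zeta-\zeta_0|\le\Big|\zeta-\frac1{2g}-\chi(\zeta)\Big|\le\frac98\,|\zeta-\zeta_0| .
\]
So by \eqref{eq:scalar}, for almost every $\zeta\in\Delta$,
\[
\frac{\eta}{C'}\,\frac{\dist(\zeta,\partial\Delta)}{|\zeta-\zeta_0|}\ \le\ |q_1(\zeta)|\ \le\ C'\eta\,\frac{\dist(\zeta,\partial\Delta)}{|\zeta-\zeta_0|}.
\]

The function $|\zeta-\zeta_0|^{-2}$ is not integrable near $\zeta_0$. As $q_1\in L^2(\Delta)$ and $\eta>0$, the left inequality forces $\zeta_0\notin\Delta$. But then $|\zeta-\zeta_0|\ge\dist(\zeta,\partial\Delta)$ on $\Delta$, so the right inequality and \eqref{eq:q23} give $\|q\|\le C'\eta$. If $\eta_0$ is small enough, then $\|q\|^2\le\frac18$. By \eqref{eq:zeta0}, $|\zeta_0-\frac12|\le\frac3{16}$. So $\zeta_0\in\Delta$, a contradiction.
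\end{proof}

Theorem~\ref{thm:main} follows. Indeed, $B=\beta\oplus b$ has at most four points in its spectrum. When $P=P_0$, equation \eqref{eq:main} is solved by $X_0$. By \eqref{eq:P} and Lemma~\ref{lem:M}(i), $P_\eta-P_0$ has rank two for $\eta>0$, and tends to $0$ with $\eta$.

The words we have used are very long.

\begin{ques}
What is the least degree of a symmetric word equation with positive definite operator coefficients that has no positive solution?
\end{ques}

\section{Two-by-two matrices}

\begin{theorem}\label{thm:two}
For every $r\ge7$ there are real positive definite $2$-by-$2$ matrices $B$ and $P$ such that $XBX^rBX=P$ has at least two real positive definite solutions.
\end{theorem}

\begin{proof}
For $v>0$ and real $t,\varepsilon$, let
\[
X=\begin{pmatrix}v^{-1}+t^2v&tv\\tv&v\end{pmatrix},\qquad
B=\begin{pmatrix}\varepsilon&0\\0&1\end{pmatrix},\qquad S=XBX^rBX .
\]
Then $X$ is positive definite with determinant $1$, and $\det S=\varepsilon^2$. Consider the map
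\[
H_\varepsilon(v,t)=(S_{22},\ S_{12}/S_{22}).
\]
When $\varepsilon=0$, it is $H_0(v,t)=(v^2(X^r)_{22},\ t)$.

Let $f(v)$ be the value of $v^2(X^r)_{22}$ at $t=1$. It is a Laurent polynomial. All the entries of $X$ are positive when $t=1$, so
\[
f(v)\ \ge\ v^2\big(X_{22}^r+X_{21}X_{11}^{r-2}X_{12}\big)\ \ge\ v^{r+2}+v^{6-r}.
\]
Thus $f$ tends to infinity at both ends of $(0,\infty)$. Choose a number $a>\min f$ that is not one of the finitely many critical values of $f$. There are $v_1\ne v_2$ with $f(v_i)=a$, and the Jacobian of $H_0$ at $(v_i,1)$ is $f'(v_i)\ne0$.

By the implicit function theorem, for small $\varepsilon>0$ the equation $H_\varepsilon(v,t)=(a,1)$ has a solution near each of the points $(v_i,1)$. For both of these, $S_{22}=S_{12}=a$ and $\det S=\varepsilon^2$. So both solve the word equation with
\[
P=\begin{pmatrix}a+\varepsilon^2/a&a\\a&a\end{pmatrix}.\qedhere
\]
\end{proof}

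\end{document}
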